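\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\DHm}{\mathrm{DH}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\CE}{\mathcal{E}}
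\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\D}{\Delta}
\newcommand{\seq}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\git}{/\!\!/}

\title[K\"ahler-Ricci solitons on blowups of projective spaces]{K\"ahler-Ricci solitons on blowups of projective spaces in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the blowup of $\IP^n$ along a smooth hypersurface of a linear subspace admits a K\"ahler-Ricci soliton whenever it is Fano. The same holds if a complementary linear subspace is blown up as well. For plane cubics in $\IP^3$ this is a theorem of Miao and Wang.

More generally, we consider Fano varieties that are torus quotients of an affine hypersurface $y_1y_2=f(x)$. In every dimension and degree, their weighted K-stability is equivalent to the GIT-stability of the form $f$. Their equivariant weighted K-semistable degenerations are varieties of the same kind.

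The proofs rest on a sharp bound, independent of the moment polytope, for the boundary divisor that a weight function induces on the quotient by the torus.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold with non-zero Futaki character has no K\"ahler-Einstein metric, and the canonical metric to look for on it is a K\"ahler-Ricci soliton (KRS). The soliton vector field is determined in advance by a convex minimization problem \cite{TZ02}. By \cite{HL23,BLXZ23}, the metric exists exactly when the manifold is weighted K-polystable with respect to this vector field.

This condition has mostly been verified in the presence of a large symmetry group, as for toric manifolds \cite{WZ04} and $\IT$-varieties of complexity one \cite{IS17,CS18}, or for bundles over a K\"ahler-Einstein base \cite{Koi90}. Miao and Wang \cite{MW23} treated two families of complexity two. They proved that the blowup of $\IP^3$ along a smooth plane cubic (No.~2.28 in the list of Mori and Mukai) admits a KRS, and so does its blowup at a point off the plane (No.~3.14). For singular cubics they showed that weighted K-stability agrees with GIT-stability. Wang \cite{Wan24} extended these results to arbitrary weight functions, and related threefolds were studied in \cite{MW24,Del24}. In this paper we remove the restrictions on the dimension, the degree and the codimension.

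\begin{thm}[Section \ref{Subsection: solitons}]\label{Theorem: existence}
Let $\Lambda\seq\IP^n$ be a linear subspace of codimension $r$, where $1\le r\le n-1$, and let $B\seq\Lambda$ be a smooth hypersurface of degree $d\ge2$. Let $X$ be the blowup of $\IP^n$ along $B$, or along $B$ and a linear subspace of dimension $r-1$ disjoint from $\Lambda$. If $X$ is Fano, that is, if $rd\le n$, then $X$ admits a K\"ahler-Ricci soliton. Moreover, the anti-canonical cone over $X$ admits a Ricci-flat K\"ahler cone metric.
\end{thm}

The existence of the soliton for $(n,r,d)=(3,1,3)$ is \cite[Theorem 1.1]{MW23}.

These blowups belong to a larger class. Let $f$ be a non-zero form of degree $d\ge 2$ in $x_0,\dots,x_m$. In Section \ref{Section: varieties} we define $\IQ$-Fano varieties
$$X_f=\{(x,y,z)\in\IC^{m+1}\times\IC^2\times\IC^s\mid y_1y_2=f(x)\}\git G,$$
where $G$ is an {\it admissible} diagonal group acting on $x$ by scalars. They carry an action of a torus $\IT$ of complexity $m$. The class contains the blowups in Theorem \ref{Theorem: existence}, with $B=\{f=0\}$ allowed to be singular or non-reduced. It also contains every $\IQ$-Fano variety with Cox ring $\IC[x,y,z]/(y_1y_2-f(x))$, where the variables are homogeneous and the $x_i$ have a common degree.

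\begin{thm}[Section \ref{Subsection: GIT}]\label{Theorem: GIT}
Let $n=\dim X_f$, and let $g$ be a weight function on the moment polytope of $X_f$ such that $g^{-1/(n+2)}$ is convex. Then $X_f$ is $g$-weighted K-semistable (K-polystable) if and only if $f$ is GIT-semistable (GIT-polystable). In particular, if $\xi_0$ is the soliton candidate of the $\IT$-action, then $X_f$ admits a KRS with vector field $\xi_0$ if and only if $f$ is GIT-polystable.
\end{thm}

This extends \cite[Theorem 1.3]{MW23}. The hypothesis on $g$ holds for all log-concave weights and for the weights of Ricci-flat cone metrics. No hypothesis is needed for No.~2.28 and No.~3.14 \cite{Wan24}, but in general it cannot be dropped, even for smooth blowups (Remark \ref{Remark: other weights}).

It was suggested in \cite{MW23} that the GIT-moduli space of plane cubics be regarded as a weighted K-moduli space. For this one must also know that no other varieties occur as deformations or as limits. We prove this in all dimensions. The group $G$ is {\it primitive} (Section \ref{Subsection: ring}) for all the blowups above.

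\begin{thm}[Section \ref{Section: moduli}]\label{Theorem: moduli}
Assume that $G$ is primitive, and let $g$ be as in Theorem \ref{Theorem: GIT}. Let $\CX\to C$ be a family of $\IQ$-Fano $\IT$-varieties over a smooth connected curve, one of whose fibers is isomorphic to some $X_f$. Then every $g$-weighted K-semistable fiber is isomorphic to $X_{f'}$ for a GIT-semistable form $f'$. The isomorphism classes of $g$-weighted K-polystable $\IT$-varieties occurring in such families correspond bijectively to the points of $|\CO_{\IP^m}(d)|\git\mathrm{SL}_{m+1}$.
\end{thm}

Here is an outline of the proofs. The weighted K-stability of $X_f$ is governed by the pair $(\IP^m,cB)$, where $B=\{f=0\}$ and $c=c(g)>0$ is an integral over the moment polytope. Reductions of this kind appear in \cite{MW23,Wan24,Mal24}. For No.~2.28 the pair is a plane with a cubic curve, and its stability can be checked by hand. In general $c$ depends on a transcendental equation for $\xi_0$, the degree $d$ may be much smaller than $m$, and there is no classification of GIT-semistable hypersurfaces to work through. Our main estimate bounds $c$ without computing $\xi_0$.

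\begin{thm}[Section \ref{Subsection: estimate}]\label{Theorem: estimate}
If $g^{-1/(n+2)}$ is convex, then $d\cdot c(g)\le\frac{m+1}{m+2}$. The constant is optimal for every $m$.
\end{thm}

By Ascher, DeVleming and Liu \cite[Theorem 1.4]{ADL24}, the K-stability of $(\IP^m,cB)$ agrees with the GIT-stability of $B$ when $c$ is below an unspecified constant. We need the explicit range $dc<\frac{m+1}{m}$, which they obtained for plane curves, and we prove it in Section \ref{Section: projective space}. The argument applies the slope semistability of the canonical extension \cite{Tia92,DGP24,Dai26,XZG26} to a degeneration of $\IP^m$. The idea of recognizing $\IP^m$ among its degenerations by a slope condition is due to H\"oring and Peternell \cite{HP24}. Since $\frac{m+1}{m+2}<\frac{m+1}{m}$, the coefficient $c(g)$ always lies in this range.

Section \ref{Section: preliminaries} collects the results that we quote. The varieties $X_f$ are constructed in Section \ref{Section: varieties}. Section \ref{Section: S} contains the reduction to $(\IP^m,cB)$ and the proof of Theorem \ref{Theorem: estimate}, and Section \ref{Section: projective space} deals with the pairs $(\IP^m,cB)$. Theorems \ref{Theorem: existence} and \ref{Theorem: GIT} are proved in Section \ref{Section: GIT}, and Theorem \ref{Theorem: moduli} in Section \ref{Section: moduli}.

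\section{Preliminaries}\label{Section: preliminaries}

\subsection{Notations and conventions}
The ground field is $\IC$. A {\it log Fano pair} $(V,\D)$ is a projective klt pair with $-K_V-\D$ ample, and $V$ is {\it $\IQ$-Fano} if $(V,0)$ is log Fano. A {\it family} of $\IQ$-Fano varieties is a flat projective morphism with $\IQ$-Fano fibers and $\IQ$-Cartier relative canonical divisor. For sufficiently divisible $k$, the direct image of $-kK$ in a family is locally free and commutes with base change. Isomorphisms of $\IT$-varieties are $\IT$-equivariant. The letter $O$ denotes the local ring of a closed point of a smooth curve, with uniformizer $\tau$ and fraction field $K$.

A {\it divisorial valuation} is a positive rational multiple of $\ord_E$, where $E$ is a prime divisor over $V$. We write $A_{V,\D}(\mu)$ for the log discrepancy of $\mu$ and $S(L;\mu)$ for the expected vanishing order of an ample $\IQ$-Cartier divisor $L$, see \cite{BJ20}. The stability threshold is
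$$\delta(V,\D)=\inf_{\mu\text{ divisorial}}\frac{A_{V,\D}(\mu)}{S(-K_V-\D;\mu)},$$
and $(V,\D)$ is K-semistable if and only if $\delta(V,\D)\ge1$. Recall that $\delta(\IP^m)=1$. GIT-stability of forms refers to the action of $\mathrm{SL}_{m+1}$, and polystable includes stable.

\subsection{Weighted K-stability}
Let $X$ be a $\IQ$-Fano variety with an effective action of a torus $\IT$, with weight lattice $M$ and dual lattice $N$. Write $H^0(X,-kK_X)=\bigoplus_{\alpha\in M}R_{k,\alpha}$ for the canonical weight decomposition. Let $\BP\seq M_\IR$ be the moment polytope and $\DHm$ the Duistermaat-Heckman measure on it. A {\it weight function} is a smooth function $g:\BP\to\IR_{>0}$ with $\int_\BP\alpha\,g(\alpha)\,\DHm(\dif\alpha)=0$. The {\it soliton candidate} is the unique $\xi_0\in N_\IR$ for which $e^{-\la\alpha,\xi_0\ra}$ is a weight function.

For a $\IT$-invariant divisorial valuation $v$, choose bases $\{s_{k,\alpha,i}\}_i$ of the spaces $R_{k,\alpha}$ compatible with $v$, and put
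$$S^g(v)=\lim_{k\to\infty}\frac{\sum_{\alpha,i}g(\alpha/k)\,v(s_{k,\alpha,i})}{k\sum_\alpha g(\alpha/k)\dim R_{k,\alpha}},\qquad \beta^g(v)=A_X(v)-S^g(v).$$
A non-trivial $\IT$-equivariant special test configuration induces such a valuation $v$ and is determined by it. Its weighted Futaki invariant is $\beta^g(v)$. We call $X$ {\it $g$-weighted K-semistable} if all these invariants are non-negative, and {\it $g$-weighted K-polystable} if in addition they vanish only for product test configurations.

\begin{thm}[\cite{HL23,BLXZ23}, see also \cite{Li21}]\label{Theorem: YTD}
\
\begin{enumerate}
\item $X$ is $g$-weighted K-semistable if and only if $\beta^g(v)\ge0$ for every $\IT$-invariant divisorial valuation $v$.
\item $X$ is $g$-weighted K-polystable if and only if it admits a $g$-soliton. The $g$-soliton is smooth if $X$ is smooth.
\end{enumerate}
\end{thm}

For $g=e^{-\la\alpha,\xi_0\ra}$, a $g$-soliton is a KRS with vector field $\xi_0$. Volume minimization \cite{MSY08} gives a weight function of the form $g=(n+1+\la\alpha,\xi\ra)^{-n-2}$, where $n=\dim X$. For this weight, a $g$-soliton yields a Ricci-flat K\"ahler cone metric on $\Spec\bigoplus_kH^0(X,-kK_X)$ \cite{AJL23,Li21}. In both cases $g^{-1/(n+2)}$ is convex.

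\subsection{Optimal destabilization and the canonical extension}

\begin{thm}[{\cite[Theorem 1.2]{LXZ22}, \cite{BLZ22}}]\label{Theorem: LXZ}
Let $(V,\D)$ be a log Fano pair with $\delta(V,\D)\le1$. Then $\delta(V,\D)$ is computed by a divisorial valuation. Up to scaling, every such valuation is induced by a special test configuration whose central fiber $(V_0,\D_0)$ satisfies $\delta(V_0,\D_0)=\delta(V,\D)$.
\end{thm}

\begin{thm}[{\cite{Dai26}, \cite[Theorem 5.8]{XZG26}}]\label{Theorem: slope}
Let $(V,\D)$ be a K-semistable log Fano pair of dimension $m$, and put $H=-K_V-\D$. Let $0\to\Omega^1\to\CE\to\CO\to0$ be the extension with class $c_1(H)$ on the smooth locus of $V$. Then every subsheaf $\CF\seq\CE$ satisfies
$$c_1(\CF)\cdot H^{m-1}\le-\frac{\operatorname{rank}\CF}{m+1}\,H^m.$$
\end{thm}

The cited statement is the slope semistability of the corresponding extension of $\CO$ by the orbifold cotangent sheaf of $(V,\D)$. That sheaf lives on an adapted cover, has rank $m+1$, and its first Chern class is the pull-back of $-H$. It contains the pull-back of $\CE$, which gives the form above. The K\"ahler-Einstein case with $\D=0$ goes back to \cite{Tia92,DGP24}.

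\section{Fano $\IT$-varieties attached to a hypersurface}\label{Section: varieties}

\subsection{The construction}
Fix integers $m\ge1$, $d\ge2$ and $s\ge0$. Let $\IA$ be the affine space with coordinates $x_0,\dots,x_m,y_1,y_2,z_1,\dots,z_s$. The torus $\hat\IT=\IG_m^{s+2}$ acts on $\IA$ by
$$(t,u,t_1,\dots,t_s)\cdot(x,y_1,y_2,z)=(tx,\ uy_1,\ t^du^{-1}y_2,\ t_1z_1,\dots,t_sz_s).$$
Let $\chi$ be the character $t^{m+1}t_1\cdots t_s$. Let $\IA^\circ\seq\IA$ be the open set where $x\ne0$ and at most one of $y_1,y_2,z_1,\dots,z_s$ vanishes.

\begin{defi}
A closed subgroup $G\seq\hat\IT$ is {\it admissible} if the only $G$-invariant functions on $\IA$ are the constants, and every point of $\IA^\circ$ is $\chi$-stable for $G$ and has trivial stabilizer in $G$. In this case we put $\IT=\hat\IT/G$, and for $0\ne f\in\IC[x]_d$ we define
$$\hat X_f=\{y_1y_2=f(x)\}\seq\IA,\qquad X_f=\hat X_f\git_\chi G=\Proj\bigoplus_{k\ge0}\IC[\hat X_f]_{k\chi}.$$
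Here $\IC[\hat X_f]_{k\chi}$ is the space of $G$-semi-invariants of weight $\chi^k$.
\end{defi}

\begin{lem}\label{Lemma: Fano}
The variety $X_f$ is $\IQ$-Fano, and $H^0(X_f,-kK_{X_f})=\IC[\hat X_f]_{k\chi}$.
\end{lem}
\begin{proof}
The open set $\hat X^\circ=\hat X_f\cap\IA^\circ$ is smooth, and its complement in $\hat X_f$ has codimension at least two. So the hypersurface $\hat X_f$ is normal. It degenerates to $\{y_1y_2=x_0^d\}$ through quasi-homogeneous hypersurfaces, so it has rational Gorenstein singularities by \cite{Elk78}. Hence $X_f$ is normal and of klt type \cite{BGLM24}.

By admissibility, $\hat X^\circ$ is a $G$-torsor over an open set $X^\circ\seq X_f$, and is the full preimage of $X^\circ$. The complement of $X^\circ$ contains no prime divisor. Indeed, such a divisor is generically Cartier, so its preimage would contain a divisor disjoint from $\hat X^\circ$. The residue form
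$$\Omega=\dif x_0\wedge\dots\wedge\dif x_m\wedge\frac{\dif y_1}{y_1}\wedge\dif z_1\wedge\dots\wedge\dif z_s$$
trivializes the canonical bundle of $\hat X^\circ$ and has weight $\chi$. Thus $\sigma\mapsto\sigma\Omega^{-k}$ identifies $\IC[\hat X_f]_{k\chi}$ with $H^0(X_f,-kK_{X_f})$. It also identifies $-kK_{X_f}$ with the ample line bundle $\CO(k)$ for divisible $k$. Finally, a $\IQ$-Gorenstein variety of klt type is klt.
\end{proof}

\begin{lem}\label{Lemma: recognition}
Let $X$ be a normal projective variety with $-K_X$ ample, and let $G\seq\hat\IT$ be a closed subgroup. Suppose that there is a $G$-torsor $U\to X'$, where $U\seq\hat X_f$ and $X'\seq X$ are open with complements of codimension at least two. Then $G$ is admissible and $X\cong X_f$.
\end{lem}
\begin{proof}
As above, $H^0(X,-kK_X)=\IC[\hat X_f]_{k\chi}$ for all $k\ge0$. For $k=0$ this excludes non-constant invariant monomials. It also shows that $X=\hat X_f\git_\chi G$ and that $U$ consists of semistable points. Over an affine open subset of $X'$, the torsor is an affine open subset of the full preimage under the quotient map, with complement of codimension at least two. So the two coincide, and the points of $U$ are stable. Stability and the stabilizer of a point depend only on which of $x,y_1,y_2,z_1,\dots,z_s$ vanish. Every pattern occurring in $\IA^\circ$ occurs at a general point of $\hat X_f$ or of a divisor on it, hence in $U$.
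\end{proof}

The lemma applies to a $\IQ$-Fano variety with Cox ring $\IC[\hat X_f]$, graded as in the introduction, because the characteristic space is a torsor over the smooth locus \cite[Section 1.6]{ADHL15}.

\subsection{The anti-canonical ring}\label{Subsection: ring}
The lattice $M$ consists of the characters $\alpha=t^eu^wt_1^{b_1}\cdots t_s^{b_s}$ that are trivial on $G$. We view $e,w,b_j$ as linear functions on $M_\IR$, and write $w_\pm=\max\{\pm w,0\}$. The function $w$ is not zero. Otherwise $G$ would contain the subgroup $\{(1,u,1,\dots,1)\}$, on which $\chi$ is trivial, and points with $y_2=0$ would not be stable. We call $G$ {\it primitive} if it meets this subgroup trivially, that is, if $w(M)=\IZ$. Put
$$\ell_1=m+1+e,\qquad\ell_2=m+1+e+dw,\qquad\ell=\min\{\ell_1,\ell_2\}=\ell_1-dw_-,$$
$$\BP=\{\alpha\in M_\IR\mid\ell(\alpha)\ge0,\ b_j(\alpha)\ge-1\text{ for all }j\}.$$
The ring $\IC[\hat X_f]$ is a free $\IC[x]$-module on the monomials in $y,z$ not divisible by $y_1y_2$. Hence $R_{k,\alpha}=0$ for $\alpha\notin k\BP$, and
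$$R_{k,\alpha}=\IC[x]_{k\ell(\alpha/k)}\cdot y_1^{w_+}y_2^{w_-}\prod_jz_j^{k+b_j}\qquad\text{for }\alpha\in k\BP\cap M.$$
So $\BP$ is the moment polytope, it contains $0$ in its interior, and $\DHm$ is proportional to $\ell^m\dif\alpha$. None of these data depends on $f$.

We rewrite this in birational terms. Let $V=\IP^m$, $L=\{x_0=0\}$, $\phi=f/x_0^d$ and $\eta_V=\bigwedge_{i\ge1}\dif(x_i/x_0)$, and put $1^\alpha=x_0^ey_1^w\prod_jz_j^{b_j}$. Then $\IC(X_f)$ is the fraction field of $\IC(V)[M]=\bigoplus_\alpha\IC(V)\cdot1^\alpha$. In particular $\dim X_f=m+\dim\IT$. For a basis $\{\alpha_i\}$ of $M$, let
\begin{equation}\label{Formula: eta}
\eta=\eta_V\wedge\bigwedge\nolimits_i\dif\log1^{\alpha_i}.
\end{equation}
We have $\Omega=\pm x_0^{m+1}z_1\cdots z_s\cdot\eta_V\wedge\dif\log x_0\wedge\dif\log y_1\wedge\bigwedge_j\dif\log z_j$. Therefore the anti-canonical section $x_0^{m+1}z_1\cdots z_s$ is a constant multiple of $\eta^{-1}$. Viewing $H^0(V,jL)$ as a subspace of $\IC(V)$, we obtain
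\begin{equation}\label{Formula: weight spaces}
R_{k,\alpha}=\begin{cases}H^0\big(V,k\ell(\alpha/k)L\big)\cdot\phi^{w_-(\alpha)}\,1^\alpha\,\eta^{-k}&\alpha\in k\BP,\\ 0&\alpha\notin k\BP.\end{cases}
\end{equation}

Let $X_f^{\rm ss}\seq X_f$ be the open set where some pluri-anti-canonical section of weight zero does not vanish. It is affine over $\Proj\bigoplus_kR_{k,0}=\IP^m$, and
\begin{equation}\label{Formula: semistable locus}
X_f^{\rm ss}=\Spec_{\IP^m}\bigoplus_{\alpha\in M}\CM_\alpha,\qquad\CM_\alpha=\CO_{\IP^m}\big(e(\alpha)-dw_-(\alpha)\big).
\end{equation}
The product $\CM_\alpha\otimes\CM_{\alpha'}\to\CM_{\alpha+\alpha'}$ is multiplication by $f^{w_-(\alpha)+w_-(\alpha')-w_-(\alpha+\alpha')}$. Taking $\alpha'=-\alpha$ with $w(\alpha)\ne0$, we recover the hypersurface from the $\IT$-variety. This proves the non-trivial direction of the following lemma.

\begin{lem}\label{Lemma: isomorphism}
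The $\IT$-varieties $X_f$ and $X_{f'}$ are isomorphic if and only if the hypersurfaces $\{f=0\}$ and $\{f'=0\}$ are projectively equivalent.
\end{lem}

\subsection{Blowups}

\begin{lem}\label{Lemma: blowup}
Let $Y$ be a smooth projective toric variety with Cox coordinates $x_0,\dots,x_m$, $z_1,\dots,z_s$, where the $x_i$ have the same degree. Assume that $\{z_1=\dots=z_r=0\}\seq Y$ is non-empty, where $r\ge1$. Let $X$ be the blowup of $Y$ along $\{z_1=\dots=z_r=f(x)=0\}$. If $-K_X$ is ample, then $X\cong X_f$ for an admissible and primitive group $G$.
\end{lem}
\begin{proof}
Write $Y=\hat Y/G_Y$, where $\hat Y\seq\IC^{m+1+s}$ is open and $G_Y$ is the Cox torus. The set $\hat Y$ is invariant under $\mathrm{GL}_{m+1}\times\IG_m^s$. So it contains every point with $x\ne0$ and $z_{r+1}\cdots z_s\ne0$. Let $U$ be the preimage of $\hat Y$ under
$$\hat X_f\setminus\{y_2=z_1=\dots=z_r=0\}\to\IC^{m+1+s},\quad(x,y,z)\mapsto(x,y_1z_1,\dots,y_1z_r,z_{r+1},\dots,z_s).$$
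Then $U$ contains the generic points of $\{y_1=0\}$, and $U\cap\{y_1\neq0\}\cong\hat Y'\times\IG_m$, where $\hat Y'=\hat Y\setminus\{z_1=\dots=z_r=f=0\}$. Hence the complement of $U$ in $\hat X_f$ has codimension at least two.

Since $z_1,\dots,z_r,f$ is a regular sequence, $U$ is a $\IG_m$-torsor over the blowup of $\hat Y$ along the ideal it generates. Here $\IG_m$ acts with weight $1$ on $y_1$ and weight $-1$ on $y_2,z_1,\dots,z_r$. Thus $X$ is normal, $U\to X$ is a torsor under $G=G_Y\times\IG_m$, and Lemma \ref{Lemma: recognition} applies. The group $G$ is primitive because it acts freely on $U$, which contains points with $y_1=y_2=0$.
\end{proof}

\begin{ex}\label{Example: blowups}
Let $\Lambda\cong\IP^m$ have codimension $r$ in $\IP^n$, and let $B=\{f=0\}\seq\Lambda$. Let $\Lambda'\cong\IP^{r-1}$ be disjoint from $\Lambda$. Taking $Y=\IP^n$ and $Y=\mathrm{Bl}_{\Lambda'}\IP^n$ in Lemma \ref{Lemma: blowup}, we get the two blowups of Theorem \ref{Theorem: existence}. We check that $-K_X$ is ample exactly when $rd\le n$.

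Let $H$ be the hyperplane class, and let $E,E'$ be the exceptional divisors over $B,\Lambda'$. A general line in $\Lambda$ has anti-canonical degree $n+1-rd$, so the condition is necessary. Assume that it holds. In the first case,
$$-K_X=r(dH-E)+(n+1-rd)H$$
is ample, because $dH-E$ is globally generated and ample over $\IP^n$. In the second case, put $H'=H-E'$ and $D=H+(d-1)H'-E$. The classes $H,H',D$ are globally generated, and
$$-K_X=rD+H+(n-rd)H'.$$
A curve with $H$-degree zero lies in a fiber of $E\to B$ or of $E'\to\Lambda'$, and $D$ is positive on it. So $-K_X$ is ample.

In the first case with $r=1$, the function $w$ identifies $\BP$ with $[-1,n]$, and $\ell_1=n-w$, $\ell_2=n+(d-1)w$. For $n=d=3$ these are the data of \cite[Section 6.2]{MW23}.
\end{ex}

\section{Weighted expected vanishing order}\label{Section: S}

Fix an admissible group $G$ and a weight function $g$ on $\BP$. Let $\IE$ denote the mean with respect to the probability measure on $\BP$ proportional to $g\ell^m\dif\alpha$. Then $\IE[\alpha]=0$. We define
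$$c=c(g)=\IE[w_-]>0,\qquad\text{so that}\qquad\IE[\ell_1]=m+1,\quad\IE[\ell]=m+1-cd.$$

\subsection{Reduction to the quotient}
The following formula is in the spirit of \cite[Example 4.1]{MW23} and \cite{Wan24}. For use in Section \ref{Section: moduli}, we allow quotients other than $\IP^m$.

Let $V$ be a $\IQ$-Fano variety of dimension $m$. Let $L$ be an effective Weil divisor and $\eta_V$ a rational $m$-form with $\dv(\eta_V)=-(m+1)L$. Let $0\ne\phi\in H^0(V,dL)$, and put $B=\dv(\phi)+dL$. We say that a $\IQ$-Fano $\IT$-variety $X$ is {\it modelled on} $(V,L,\phi)$ if $\IC(X)$ is the fraction field of $\IC(V)[M]$ and \eqref{Formula: weight spaces} holds for all sufficiently divisible $k$, with $\eta$ given by \eqref{Formula: eta}. Thus $X_f$ is modelled on $(\IP^m,\{x_0=0\},f/x_0^d)$.

By \cite[Section 4.1]{BHJ17}, the $\IT$-invariant divisorial valuations on such an $X$ are the non-trivial valuations of the form
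$$v_{\mu,\xi}\Big(\sum_\alpha p_\alpha1^\alpha\Big)=\min_\alpha\{\mu(p_\alpha)+\la\alpha,\xi\ra\},$$
where $\xi\in N_\IQ$ and $\mu$ is a divisorial or trivial valuation on $V$.

\begin{prop}\label{Proposition: reduction}
If $X$ is modelled on $(V,L,\phi)$, then $\beta^g(v_{\mu,\xi})=\beta_c(\mu)$, where
$$\beta_c(\mu)=A_V(\mu)-c\,\mu(B)-(m+1-cd)\,S(L;\mu).$$
\end{prop}
\begin{proof}
Write $v=v_{\mu,\xi}$ and $D=-\dv(\eta)\in|-K_X|$. Let $\overline\IT$ be a smooth toric compactification of $\IT$. By \eqref{Formula: eta}, the pair $(X,D)$ is crepant birational to the product of $(V,(m+1)L)$ and $(\overline\IT,\overline\IT\setminus\IT)$. Toric valuations have log discrepancy zero on the second factor. Hence
$$A_X(v)-v(D)=A_V(\mu)-(m+1)\mu(L).$$
Let $j=k\ell(\alpha/k)$. For a section $\sigma=p\,\phi^{w_-(\alpha)}1^\alpha\eta^{-k}$ in $R_{k,\alpha}$ we have
$$v(\sigma)-kv(D)=\mu(\dv(p)+jL)-j\mu(L)+w_-(\alpha)\big(\mu(B)-d\mu(L)\big)+\la\alpha,\xi\ra.$$
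So a basis of $H^0(V,jL)$ compatible with $\mu$ gives a basis of $R_{k,\alpha}$ compatible with $v$. The mean of $\mu(\dv(p)+jL)$ over such a basis is $jS(L;\mu)+o(j)$, and $h^0(V,jL)$ is asymptotic to a constant times $j^m$. Summing over $\alpha$, letting $k\to\infty$ and using $\ell+dw_-=\ell_1$, we get
\begin{align*}
S^g(v)-v(D)&=\IE\big[\ell\,S(L;\mu)-\ell_1\,\mu(L)+w_-\,\mu(B)+\la\alpha,\xi\ra\big]\\
&=(m+1-cd)S(L;\mu)-(m+1)\mu(L)+c\,\mu(B).
\end{align*}
Subtracting this from the formula for $A_X(v)-v(D)$ gives the result.
\end{proof}

\subsection{The estimate of the coefficient}\label{Subsection: estimate}
We start with a one-dimensional inequality.

\begin{lem}\label{Lemma: one variable}
Let $I\seq(-1,1)$ be an open interval containing $0$, let $\psi:I\to\IR_{>0}$ be convex, and put $J=\psi^{-m-3}$. Assume that $J$ is integrable and that $\int_I\sigma(1-|\sigma|)^mJ\,\dif\sigma=0$. Then
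$$\int_I(1-|\sigma|)^{m+1}J\,\dif\sigma\ \ge\ \frac{m+1}{m+2}\int_I(1-|\sigma|)^mJ\,\dif\sigma.$$
\end{lem}
\begin{proof}
We may assume that $\psi(0)=1$, and we extend $J$ by zero to $[-1,1]$. Put
$$a_\pm=\int_0^1(1-\sigma)^{m+1}J(\pm\sigma)\,\dif\sigma,\qquad b=\int_0^1\sigma(1-\sigma)^mJ(\pm\sigma)\,\dif\sigma.$$
By assumption $b$ does not depend on the sign. The two integrals in the statement are $a_++a_-$ and $a_++a_-+2b$. So we must show that $a_++a_-\ge2(m+1)b$. Let $\kappa$ be a subgradient of $\psi$ at $0$. It suffices to prove
$$a_\pm\ge(1\pm\kappa)(m+1)\,b.$$
By symmetry we treat $a_+$, and we may assume that $\kappa>-1$.

The function $Q(\sigma)=\psi(\sigma)-1-\kappa\sigma$ is convex and non-negative, with $Q(0)=0$. Hence
$$\frac{\psi(\sigma)}{1+\kappa\sigma}=1+\frac{Q(\sigma)}{\sigma}\cdot\frac{\sigma}{1+\kappa\sigma}$$
is non-decreasing on $I\cap(0,1)$. It follows that $\rho(\sigma)=(1+\kappa\sigma)^{m+3}J(\sigma)$ is non-increasing on $[0,1]$. Now let
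$$\Phi(\sigma)=\frac{\sigma(1-\sigma)^{m+1}}{(1+\kappa\sigma)^{m+2}},\qquad\text{so that}\qquad
\Phi'(\sigma)=\frac{(1-\sigma)^m\big(1-\sigma-(1+\kappa)(m+1)\sigma\big)}{(1+\kappa\sigma)^{m+3}}.$$
The function $\Phi$ is non-negative on $[0,1]$ and vanishes at both ends. Integrating by parts, we find
$$a_+-(1+\kappa)(m+1)b=\int_0^1\Phi'\rho\,\dif\sigma=\int_0^1\Phi\,\dif(-\rho)\ge0.\qedhere$$
\end{proof}

To reduce to this case we use the following form of the Borell-Brascamp-Lieb inequality \cite{Bor75,BL76}. Let $h$ be a positive convex function on an open convex subset of $\IR^q$, let $p>q-1$, and assume that $h^{-p}$ is integrable. Then the push-forward of $h^{-p}\dif\alpha$ under a non-zero linear function has density $\psi^{-(p-q+1)}$, with $\psi$ positive and convex.

\begin{proof}[Proof of Theorem \ref{Theorem: estimate}]
Let $q=\dim\IT=n-m$ and $h=g^{-1/(n+2)}$. On the interior of $\BP$, define
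$$\lambda=\frac{\ell_1+\ell_2}{2(m+1)}>0,\qquad\sigma=\frac{\ell_1-\ell_2}{\ell_1+\ell_2}\in(-1,1).$$
Then $\lambda$ is affine with $\lambda(0)=1$, and $\ell=(m+1)\lambda(1-|\sigma|)$.

The projective transformation $\alpha'=\alpha/\lambda(\alpha)$ maps the interior of $\BP$ onto an open convex set, and $\dif\alpha'=\lambda^{-q-1}\dif\alpha$. Since $\ell_1-\ell_2=-dw$ is linear and non-zero, $\sigma$ is a non-zero linear function of $\alpha'$. The function $1/\lambda$ is affine in $\alpha'$. Hence $h'=h/\lambda$ is convex in $\alpha'$, being a perspective of $h$. We have
$$\lambda^{m+1}g\,\dif\alpha=\lambda^{m+q+2}h^{-n-2}\,\dif\alpha'=(h')^{-n-2}\,\dif\alpha'.$$
As $(n+2)-q+1=m+3$, the push-forward of this finite measure under $\sigma$ has density $J=\psi^{-m-3}$ with $\psi$ positive and convex. Therefore, for one constant $C>0$,
\begin{align*}
0&=\IE[\lambda\sigma]=C\int\sigma(1-|\sigma|)^mJ\,\dif\sigma,\\
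1&=\IE[\lambda]=C\int(1-|\sigma|)^mJ\,\dif\sigma,\\
1-\frac{cd}{m+1}&=\frac{\IE[\ell]}{m+1}=C\int(1-|\sigma|)^{m+1}J\,\dif\sigma.
\end{align*}
Lemma \ref{Lemma: one variable} gives $1-\frac{cd}{m+1}\ge\frac{m+1}{m+2}$, that is, $cd\le\frac{m+1}{m+2}$.

For optimality, let $d$ be even and take $X_f=\{y_1y_2=f(x)\}\seq\IP(1^{m+1},\frac d2,\frac d2)$. Then $\ell=m+1-\frac d2|w|$ and $\BP=\{\ell\ge0\}$. So $g=1$ is a weight function, and $\IE[\ell]=\frac{(m+1)^2}{m+2}$.
\end{proof}

\section{K-stability of hypersurface pairs}\label{Section: projective space}

\subsection{Degenerations of projective space}
Let $\CV\to\Spec O$ be a family of $\IQ$-Fano varieties with generic fiber $\IP^m_K$ and special fiber $V$. Let $\CL$ be the closure of a hyperplane. Since $V$ is irreducible and principal, $-K_\CV\sim(m+1)\CL$. So $\CL$ is an ample $\IQ$-Cartier Weil divisor. It is Cartier at the smooth points of $V$, and restricts to a Weil divisor $L$ with $-K_V\sim(m+1)L$. The total space is klt by inversion of adjunction. For $j\ge0$, the sheaf $\CO(j\CL)$ is Cohen-Macaulay \cite[Corollary 5.25]{KM98} and has no higher cohomology, by Kawamata-Viehweg vanishing. Therefore
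\begin{equation}\label{Formula: base change}
H^0(V,jL)=H^0(\CV,j\CL)\otimes_O\IC,\qquad h^0(V,jL)=\binom{m+j}{m}.
\end{equation}

\begin{lem}\label{Lemma: gap}
If $\delta(V)>\frac{m-1}{m}$, then $V\cong\IP^m$.
\end{lem}
\begin{proof}
If a basis of $H^0(V,L)$ is algebraically independent, then it generates $\bigoplus_jH^0(V,jL)$ by \eqref{Formula: base change}, and $V\cong\IP^m$. Suppose that it is not. Then the image $Z\seq\IP^m$ of the rational map given by $|L|$ has dimension $k$ with $1\le k\le m-1$. It spans $\IP^m$, so $\deg Z\ge2$.

Let $Z'\to Z$ be a resolution, and let $H$ be the pull-back of the hyperplane class. We recall the standard fact that
\begin{equation}\label{Formula: adjoint}
H^0(Z',K_{Z'}+kH)\ne0.
\end{equation}
For $k=1$ it follows from Riemann-Roch and $\deg H\ge2$. For $k\ge2$ it follows by restriction to a general member of $|H|$, since $H^1(Z',K_{Z'}+(k-1)H)=0$.

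Let $V^\circ\seq V$ be a smooth open set, with complement of codimension at least two, on which $\pi:V\dashrightarrow Z'$ is a morphism. On $V^\circ$ we have $L\sim\pi^*H+D$, where $D\ge0$ is the fixed part of $|L|$. Consider the maps of first jet bundles
$$\pi^*J^1(H)\to J^1(\pi^*H)\to J^1(L),$$
where the second is induced by multiplication by an equation $s_D$ of $D$. Both are generically injective. Locally the second map is $(p,\theta)\mapsto(s_Dp,\ s_D\theta+p\,\dif s_D)$. This is $s_D$ times the identity plus a map of rank at most one, so its $(k+1)$-st exterior power is divisible by $s_D^k$.

Let $\CF\otimes\CO(L)\seq J^1(L)$ be the saturation of the image of $\pi^*J^1(H)$. It has rank $k+1$. Since $\det J^1(H)=K_{Z'}+(k+1)H$, there is an effective divisor $D'$ with
\begin{align*}
c_1(\CF)+(k+1)L&\sim\pi^*\big(K_{Z'}+(k+1)H\big)+kD+D'\\
&\sim L+\pi^*(K_{Z'}+kH)+(k-1)D+D'.
\end{align*}
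By \eqref{Formula: adjoint} we get $c_1(\CF)\cdot L^{m-1}\ge-kL^m$.

Choose a rational number $\gamma$ with $\frac{m-1}{m}<\gamma<\min\{1,\delta(V)\}$. For a large and divisible integer $a$, let $\Gamma\in|-aK_V|$ be general and put $\D=\frac{1-\gamma}{a}\Gamma$. Then $-K_V-\D\sim_\IQ\gamma(m+1)L$. As $(V,\Gamma)$ is log canonical, we have $A_{V,\D}\ge(1-\frac1a)A_V$, so $\delta(V,\D)\ge(1-\frac1a)\delta(V)/\gamma>1$. The bundle $J^1(L)\otimes\CO(-L)$ is the extension of $\CO$ by $\Omega^1$ whose class is a non-zero multiple of $c_1(L)$. Thus Theorem \ref{Theorem: slope} applies to $\CF$, and gives $c_1(\CF)\cdot L^{m-1}\le-(k+1)\gamma L^m$. Hence $\gamma\le\frac{k}{k+1}\le\frac{m-1}{m}$, a contradiction.
\end{proof}

\subsection{The pairs $(\IP^m,cB)$}
Let $B=\{f=0\}\seq\IP^m$, and define $\beta_c$ for any real $c$ by the formula in Proposition \ref{Proposition: reduction}. We call a valuation on $\IP^m$ {\it linear} if, in some homogeneous coordinates, it is the monomial valuation $\mu_a$ with rational weights $a=(a_0,\dots,a_m)$, where $\min_ia_i=0$. Let $\bar a$ be the mean of the $a_i$. Then $A(\mu_a)=(m+1)\bar a$ and $S(\CO(1);\mu_a)=\bar a$, and $\mu_a(B)$ is the least weight of a monomial of $f$. So
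\begin{equation}\label{Formula: Hilbert-Mumford}
\beta_c(\mu_a)=c\,\big(d\bar a-\mu_a(B)\big).
\end{equation}
For $c>0$, the Hilbert-Mumford criterion says that $f$ is GIT-semistable if and only if $\beta_c\ge0$ on all linear valuations.

A special test configuration of $\IP^m$ with central fiber $\IP^m$ induces a linear valuation. Indeed, it is the projectivization of a $\IG_m$-equivariant vector bundle on $\IA^1$, and such a bundle splits equivariantly.

\begin{prop}\label{Proposition: pairs}
Assume that $f$ is GIT-semistable and $0<c<c_1:=\frac{m+1}{md}$. Then $\beta_c(\mu)\ge0$ for every divisorial valuation $\mu$ on $\IP^m$, and equality implies that $\mu$ is linear.
\end{prop}
\begin{proof}
For $t\in[0,c_1)$, put
$$\theta(t)=\inf_\mu\frac{A(\mu)-t\mu(B)}{(m+1)S(\CO(1);\mu)},\qquad\gamma(t)=1-\frac{td}{m+1}>\frac{m-1}{m}.$$
The first claim is that $\theta\ge\gamma$. We have $\theta(0)=\gamma(0)=1$. The function $\theta$ is Lipschitz, because $\mu(B)\le d(m+1)S(\CO(1);\mu)$ by \cite[Lemma 2.6]{BJ20}. So if the claim fails, there is a rational $t\in(0,c_1)$ with
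$$\frac{m-1}{m}<\theta(t)<\gamma(t).$$
Then $(\IP^m,tB)$ is a log Fano pair with $\delta(\IP^m,tB)=\theta(t)/\gamma(t)<1$. Let $\mu$ be a divisorial minimizer, so that $\beta_t(\mu)<0$. Let $(V,\D)$ be the central fiber of the special test configuration $(\CV,\D_\CV)$ given by Theorem \ref{Theorem: LXZ}.

The relation $K_\CV+\D_\CV\sim_\IQ\gamma(t)K_\CV$ holds away from the central fiber. It holds everywhere, since that fiber is irreducible and principal. So $\CV$ is a family of $\IQ$-Fano varieties, and
$$\delta(V)\ge\gamma(t)\,\delta(V,\D)=\theta(t)>\frac{m-1}{m}.$$
By Lemma \ref{Lemma: gap} we have $V\cong\IP^m$, so $\mu$ is linear. This contradicts the semistability of $f$.

Now suppose that $\beta_c(\mu)=0$. The affine function $t\mapsto\beta_t(\mu)$ is non-negative on $[0,c_1)$ and vanishes at an interior point. So $\beta_0(\mu)=0$, and $\mu$ computes $\delta(\IP^m)=1$. By Theorem \ref{Theorem: LXZ} and Lemma \ref{Lemma: gap}, a multiple of $\mu$ is induced by a special test configuration with central fiber $\IP^m$. Hence $\mu$ is linear.
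\end{proof}

\section{GIT-stability and K\"ahler-Ricci solitons}\label{Section: GIT}

\subsection{Weighted K-stability of $X_f$}\label{Subsection: GIT}

\begin{proof}[Proof of Theorem \ref{Theorem: GIT}]
By Theorem \ref{Theorem: estimate}, the number $c=c(g)$ satisfies $0<c<\frac{m+1}{md}$.

Assume that $f$ is GIT-semistable. By Propositions \ref{Proposition: reduction} and \ref{Proposition: pairs}, we have $\beta^g(v)\ge0$ for every $\IT$-invariant divisorial valuation $v$. So $X_f$ is $g$-weighted K-semistable.

Assume that $f$ is GIT-polystable, and let $v=v_{\mu,\xi}$ be induced by a $\IT$-equivariant special test configuration with $\beta^g(v)=0$. Then $\mu=\mu_a$ is linear, possibly with $a=0$, and $\mu_a(B)=d\bar a$ by \eqref{Formula: Hilbert-Mumford}. So the lowest weight part $f_0$ of $f$ is the limit of $f$ under a one-parameter subgroup of $\mathrm{SL}_{m+1}$ with weights proportional to $a_i-\bar a$. The orbit of $f$ is closed and therefore contains $f_0$. By \cite[Theorem 3.3]{BMRT13}, a limit that lies in the orbit is conjugate to $f$ under the unipotent radical of the parabolic subgroup defined by the one-parameter subgroup. This group preserves $\mu_a$. After a change of coordinates we may thus assume that $f=f_0$.

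Now let $\IG_m$ act on $\hat X_f$ with weights proportional to $a_i$ on $x_i$, to $\mu_a(B)$ on $y_2$, and to zero on the other variables. This gives an action of $\IT\times\IG_m$ on $X_f$. The functions $x_i/x_0$ and $1^\alpha$ are eigenfunctions, and $v$ is monomial in them. Its values on them are the weights of a rational cocharacter of $\IT\times\IG_m$. So the test configuration is a product, and $X_f$ is $g$-weighted K-polystable.

For the converse, let $\mu_a$ be a non-trivial linear valuation with integer weights, and put
$$f_\tau(x)=\tau^{-\mu_a(B)}f(\tau^{a_0}x_0,\dots,\tau^{a_m}x_m).$$
The proof of Lemma \ref{Lemma: Fano} applies over $\IA^1$ to $\{y_1y_2=f_\tau(x)\}\seq\IA\times\IA^1$. Its quotient by $G$ is thus a $\IT$-equivariant special test configuration of $X_f$ with central fiber $X_{f_0}$. The weight zero part is the product test configuration of $\IP^m$ defined by $a$. So the induced valuation restricts to $\mu_a$ on $\IC(\IP^m)$, and the weighted Futaki invariant is $c\,(d\bar a-\mu_a(B))$.

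If $f$ is GIT-unstable, this number is negative for some $\mu_a$, and $X_f$ is not $g$-weighted K-semistable. If $f$ is semistable but not polystable, we can choose $\mu_a$ so that the number is zero and $f_0$ is polystable. Then the $\IT$-varieties $X_{f_0}$ and $X_f$ are not isomorphic, by Lemma \ref{Lemma: isomorphism}. So $X_f$ is not $g$-weighted K-polystable.

The last assertion follows from Theorem \ref{Theorem: YTD}(2) with $g=e^{-\la\alpha,\xi_0\ra}$.
\end{proof}

\subsection{K\"ahler-Ricci solitons on blowups}\label{Subsection: solitons}

\begin{proof}[Proof of Theorem \ref{Theorem: existence}]
By Example \ref{Example: blowups}, the manifold $X$ is Fano if and only if $rd\le n$. In that case $X\cong X_f$, where $f$ is an equation of $B$. A smooth hypersurface of degree $d\ge2$ is GIT-polystable. Now apply Theorems \ref{Theorem: GIT} and \ref{Theorem: YTD}(2) to the two weight functions described after Theorem \ref{Theorem: YTD}.
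\end{proof}

Combined with the classification of Casagrande and Druel, this gives an existence criterion in terms of rational curves.

\begin{cor}
Let $X$ be a Fano manifold of dimension $n\ge3$. Then $X$ admits a KRS in each of the following cases.
\begin{enumerate}
\item Every free rational curve on $X$ has anti-canonical degree at least $n$.
\item $X$ has Picard number at least $3$ and carries a locally unsplit dominating family of rational curves of anti-canonical degree $n$.
\end{enumerate}
\end{cor}
\begin{proof}
In case (1), the theorems of Cho, Miyaoka and Shepherd-Barron, of Miyaoka, and of Casagrande and Druel \cite[Theorems 1.1, 1.2 and 1.4]{CD15} apply. They show that $X$ is $\IP^n$, a quadric, or the blowup of $\IP^n$ along a smooth hypersurface of a hyperplane. In case (2), by \cite[Theorem 1.8]{CD15}, $X$ is the blowup of $\IP_{\IP^{n-1}}(\CO\oplus\CO(a))$ along a smooth hypersurface of a section with normal bundle $\CO(a)$. We may take this section to be a toric divisor.

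Projective spaces and quadrics are K\"ahler-Einstein. If the hypersurface has degree one, then $X$ is toric and \cite{WZ04} applies. Otherwise we conclude by Lemma \ref{Lemma: blowup} and Theorem \ref{Theorem: GIT}.
\end{proof}

\begin{rmk}\label{Remark: other weights}
Some hypothesis on $g$ is needed in Theorem \ref{Theorem: GIT}. Let $X$ be the blowup of $\IP^n$ along a smooth hypersurface $B$ of degree $d$ in a hyperplane, with $4\le2d\le n$. Then
$$\beta_c(\ord_B)=1-c-\frac{n-cd}{nd}$$
is negative for $c>\frac{n(d-1)}{(n-1)d}$, and this bound is less than $\frac{n}{n+1}$. Weight functions that concentrate the measure $g\,\DHm$ near the ends of $\BP=[-1,n]$ have $c(g)$ arbitrarily close to $\frac{n}{n+1}$. For these weights $X$ has no $g$-soliton. Compare the examples in \cite{Del24}.

The proofs of Theorems \ref{Theorem: GIT} and \ref{Theorem: moduli} use the convexity of $g^{-1/(n+2)}$ only through the inequality $c(g)<\frac{m+1}{md}$. We do not determine which $X_f$ are stable when this inequality fails.
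\end{rmk}

\section{Weighted K-moduli}\label{Section: moduli}

Let $\CX\to\Spec O$ be a family of $\IQ$-Fano $\IT$-varieties, with generic fiber $\CX_K$ and special fiber $X_0$. In this section $k$ is sufficiently divisible. Put
$$\CR_{k,\alpha}=H^0(\CX,-kK_{\CX/O})_\alpha,\qquad\CV=\Proj\bigoplus_k\CR_{k,0}.$$
Then $\CV$ is flat over $O$, and its special fiber is $V=X_0\git\IT$. The construction of Section \ref{Section: varieties} makes sense over $K$, and we write $X_F$ for the variety attached to $0\ne F\in K[x]_d$.

\subsection{Deformations}

\begin{lem}\label{Lemma: open}
Assume that $G$ is primitive and $X_0\cong X_f$. Then, after a finite extension of $K$, we have $\CX_K\cong X_F$ for some $F$.
\end{lem}
\begin{proof}
Here $V=\IP^m$ is rigid, so after a base change we may assume that $\CV=\IP^m_O$. Let $\CX^{\rm ss}\seq\CX$ be the open set where some section of weight zero does not vanish. Then $\CX^{\rm ss}=\Spec_\CV\bigoplus_\alpha\widetilde\CM_\alpha$. The sheaves $\widetilde\CM_\alpha$ are coherent and flat over $O$, and they restrict to the line bundles $\CM_\alpha$ of \eqref{Formula: semistable locus}. So they are line bundles of the same degrees. If $w(\alpha)w(\alpha')\ge0$, the product $\widetilde\CM_\alpha\otimes\widetilde\CM_{\alpha'}\to\widetilde\CM_{\alpha+\alpha'}$ is an isomorphism on $V$, and hence on $\CV$.

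As $G$ is primitive, $M=\IZ\alpha_1\oplus\ker w$ with $w(\alpha_1)=1$. The algebra $\bigoplus_\alpha\widetilde\CM_\alpha$ is therefore determined by the single product $\widetilde\CM_{\alpha_1}\otimes\widetilde\CM_{-\alpha_1}\to\CO_\CV$. This product is multiplication by a form $F\in O[x]_d$ lifting $f$. Hence $\CX^{\rm ss}_K\cong X_F^{\rm ss}$.

Both $\CR_{k,\alpha}\otimes K$ and $H^0(X_F,-kK_{X_F})_\alpha$ are now subspaces of
$$H^0(X_F^{\rm ss},-kK_{X_F})_\alpha=H^0\big(\IP^m_K,\CM_\alpha(k(m+1))\big).$$
The second is the whole space if $\alpha\in k\BP$, and is zero otherwise. The first has the same dimension, because $X_0\cong X_f$. So the two anti-canonical rings agree in divisible degrees, and $\CX_K\cong X_F$.
\end{proof}

\subsection{Degenerations}

\begin{lem}\label{Lemma: closed}
Let $g$ be as in Theorem \ref{Theorem: GIT}. Assume that $\CX_K\cong X_F$ and that $X_0$ is $g$-weighted K-semistable. Then $X_0\cong X_{f'}$ for a GIT-semistable form $f'$.
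\end{lem}
\begin{proof}
The generic fiber of $\CV$ is $\IP^m_K$. The special fiber $V=X_0\git\IT$ is a normal variety of klt type \cite{BGLM24}. Since $V$ is irreducible and principal, an ample divisor on $\CV$ is $\IQ$-linearly equivalent to a positive multiple of $-K_\CV$. So $\CV$ is a family of $\IQ$-Fano varieties. Let $\CL$ be the closure of $\{x_0=0\}$, and let $L=\CL|_V$. We show that $X_0$ is modelled on $(V,L,\phi)$ for some $\phi$.

The valuation $\ord_{X_0}$ is $\IT$-invariant, and it restricts to $\ord_V$ on $K(\IP^m)$. Multiply $F$, the form $\eta_{\IP^m}$, and the functions $1^{\alpha_i}$ for a basis $\{\alpha_i\}$ of $M$ by suitable powers of $\tau$. This does not change the $K$-vector spaces in \eqref{Formula: weight spaces}. We may then assume that $F/x_0^d$ and all $1^\alpha$ have order zero along $X_0$, and that $\eta_{\IP^m}$ generates $\omega_{\CV/O}$ at the generic point of $V$.

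Let $\phi$ and $\eta_V$ be the restrictions of $F/x_0^d$ and $\eta_{\IP^m}$ to $V$. Then $0\ne\phi\in H^0(V,dL)$ and $\dv(\eta_V)=-(m+1)L$. By $\IT$-invariance, $\ord_{X_0}(\sum_\alpha p_\alpha1^\alpha)=\min_\alpha\ord_V(p_\alpha)$. Hence the residue field $\IC(X_0)$ is the fraction field of $\IC(V)[M]$. The relative form $\eta=\eta_{\IP^m}\wedge\bigwedge_i\dif\log1^{\alpha_i}$ is regular at the generic point of $X_0$, and it restricts to the non-zero form \eqref{Formula: eta}. So a section $\sigma$ of $-kK_{\CX_K}$ extends to $\CX$ exactly when $\ord_{X_0}(\sigma\eta^k)\ge0$. This gives
$$\CR_{k,\alpha}=H^0\big(\CV,k\ell(\alpha/k)\CL\big)\cdot(F/x_0^d)^{w_-(\alpha)}\,1^\alpha\,\eta^{-k}\qquad\text{for }\alpha\in k\BP,$$
and $\CR_{k,\alpha}=0$ for the other $\alpha$. Reducing modulo $\tau$ and using \eqref{Formula: base change}, we see that $X_0$ is modelled on $(V,L,\phi)$.

By Theorem \ref{Theorem: YTD}(1) and Proposition \ref{Proposition: reduction}, every divisorial valuation $\mu$ on $V$ satisfies $A_V(\mu)\ge(m+1-cd)S(L;\mu)$. With Theorem \ref{Theorem: estimate} we obtain
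$$\delta(V)\ge1-\frac{cd}{m+1}\ge\frac{m+1}{m+2}>\frac{m-1}{m}.$$
By Lemma \ref{Lemma: gap}, $V\cong\IP^m$ and $L$ is a hyperplane. In suitable coordinates $\phi=f'/x_0^d$ for a form $f'$ of degree $d$. Comparing with \eqref{Formula: weight spaces} gives $X_0\cong X_{f'}$. The form $f'$ is GIT-semistable by Theorem \ref{Theorem: GIT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: moduli}]
The moment polytope and the Duistermaat-Heckman measure are constant in the family, so $g$ is a weight function for every fiber. By Lemma \ref{Lemma: open}, after replacing $C$ by a finite cover, the generic fiber is of the form $X_F$. Lemma \ref{Lemma: closed} then applies at every point whose fiber is $g$-weighted K-semistable. The last assertion follows from Theorem \ref{Theorem: GIT} and Lemma \ref{Lemma: isomorphism}.
\end{proof}

\end{document}
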